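\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
\newcommand{\Avg}{\mathsf{Avg}}
\newcommand{\Sum}{\mathrm{sum}}
\newcommand{\weight}{\mathsf{wt}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof that Mean-Payoff Automaton Expressions are Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A mean-payoff automaton expression maps infinite words to real numbers by
combining long-run averages of deterministic weighted automata with max, min,
and sum. Chatterjee, Doyen, Edelsbrunner, Henzinger, and Rannou proved that
emptiness, universality, inclusion, equivalence, and distance can be solved
for these expressions in 4EXPTIME. Velner gave a simpler proof and lowered the
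bound to PSPACE.

We give a short, self-contained proof of the PSPACE bound, and hence of the
original theorem. It has a single lemma about infinite words, proved with one
explicit path and two estimates. The rest is an enumeration of small linear
programs. We use no polyhedral constructions, no quantifier elimination, and no
separate treatment of fragments of the expression language.
\end{abstract}

\section{Introduction}

A quantitative language gives each behavior of a system a numerical value, such
as its average energy use~\cite{CDH}. A deterministic mean-payoff automaton
defines this value as the long-run average of the weights along a run. Closing
such automata under max, min, and sum gives the \emph{mean-payoff automaton
expressions} of Chatterjee et al.~\cite{CDEHR}. Their main
result~\cite[Theorem~4]{CDEHR} is that quantitative emptiness, universality,
inclusion, and equivalence, as well as the computation of distances, are in
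4EXPTIME for this class. The simplest proof that we know of is due to
Velner~\cite{Velner}, who showed that polynomial space suffices and that the
four decision problems are PSPACE-hard.

In this paper, we prove the upper bound again, in Velner's stronger form. The
contribution is the proof, since the statements are known. We rely on three
textbook facts, none of which concerns automata or infinite words:
Carath\'eodory's theorem, linear programming in polynomial time, and Savitch's
theorem. Table~\ref{tab:proofs} compares the three proofs.

\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{1.6cm}|p{3.1cm}|p{3.9cm}|p{2.8cm}|}
\hline
 & Chatterjee et al.~\cite{CDEHR} & Velner~\cite{Velner} & This paper\\
\hline
Words to cycles & approximation by lasso-words &
 three cases (limsup, liminf, mixed), with a gap lemma &
 a limit point\\
\hline
Cycles to words & lasso-words, iterated concatenation, then $\epsilon\to0$ &
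 the same three cases, the last by combining infinite words &
 one path, with the exact value\\
\hline
Operators & quantifier elimination &
 three stages (min, sum, max) &
 linear pieces\\
\hline
Algorithm & polyhedral construction of the vector set &
 support and bit-size bounds for a doubly exponential system &
 linear programs of polynomial size\\
\hline
Bound & 4EXPTIME & PSPACE & PSPACE\\
\hline
\end{tabular}
\smallskip
\caption{The main steps of the three proofs.\label{tab:proofs}}
\end{table}

First, we determine which vectors $x$ can be the values of one word in $n$ given
automata. The difficulty is to build a word that has the exact value $x$, although its
averages may have to oscillate forever. We translate the weights so that $x=0$,
and we concatenate closed paths, called blocks, of lengths about
$1,2,3,\dots$ Every block has weight at least $-b$ in all coordinates, for a
constant $b$, and weight at most $b$ in one coordinate of our choice. Thus $k$
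blocks lose only $O(k)$ over a length of at least $k^2/2$, whatever the choices,
so no liminf is negative. Choosing the same coordinate from block $K+1$ to block
$K^2$, for infinitely many $K$, makes its liminf zero.

Second, we apply Carath\'eodory's theorem to this description before looking at
the operators of the expression. Each vector is then accounted for by $n(n+1)$
cycle averages. The expression enters only as a piecewise linear function, and
its largest value is the optimum of one of a family of small linear programs.
The three lemmas are proved in full in the appendix.

\smallskip\noindent{\em Related works.}
Alur et al.~\cite{ADMW} related the limit points of the averages of a run to the
convex hull of the cycle averages. The statement of our Lemma~\ref{lem:vector}
is due to Chatterjee et al.: it is their Theorem~1 combined with their Orthant
Lemma~\cite{CDEHR}. The change of sign that removes limsup automata is also
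theirs. Ummels and Wojtczak~\cite[Theorem~18]{UW} use a linear program with one
flow per coordinate to decide whether a weighted graph has a path whose value
lies between two thresholds. They do not consider expressions, but their
witness, which alternates between increasingly pumped cycles, is the closest
precedent for ours.

The closest proof of the whole theorem is Velner's~\cite{Velner}. From it we take
the use of growing repetitions to make connecting paths negligible, the guessing
of short cycles in polynomial space, and the reduction of all problems to a
maximum. Velner treats in turn intersections of limsup conditions, intersections
of liminf conditions, mixed intersections, max-free expressions, and general
expressions. Lemma~\ref{lem:vector} replaces the first three of these stages,
which take six lemmas there, and the observation in Lemma~\ref{lem:pieces}
replaces the last two. Carath\'eodory's theorem plays the role of his
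sparse-solution lemma. It was applied to cycle averages in the plane by Filiot et
al.~\cite{FGR}, and small witnesses for payoff vectors in any dimension appear in
Brice et al.~\cite{BRB}.

\section{Automata and Expressions}

\noindent{\bf Mean-payoff automata.}
A \emph{deterministic weighted automaton} $A$ over a finite alphabet $\Sigma$ has
a finite set $Q$ of states, an initial state, a total transition function
$Q\times\Sigma\to Q$, and a rational weight, written in binary, on each
transition. Let $v_0v_1\dots$ be the weights along the run of $A$ on
$w\in\Sigma^\omega$. The automaton is declared to be a $\LimInfAvg$- or a
$\LimSupAvg$-automaton, and its value $L_A(w)$ is accordingly
\[
\liminf_{t\to\infty}\frac{v_0+\dots+v_{t-1}}{t}
\qquad\text{or}\qquad
\limsup_{t\to\infty}\frac{v_0+\dots+v_{t-1}}{t}.
\]

\smallskip\noindent{\bf Expressions.}
A \emph{mean-payoff automaton expression} $E$ is a term whose leaves are such
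automata and whose inner nodes are the binary operators $\max$, $\min$, and
$\Sum$. Its value $L_E(w)$ is obtained by evaluating the term with $L_A(w)$ at
each leaf $A$. If we negate all weights, exchange $\max$ with $\min$, and
exchange $\LimInfAvg$ with $\LimSupAvg$, we get an expression $-E$ with
$L_{-E}=-L_E$. We write $E-F$ for $\Sum(E,-F)$.

\smallskip\noindent{\bf Problems.}
Let $E,F$ be expressions and $\nu\in\rat$. \emph{Emptiness} is the question whether
$L_E(w)\geq\nu$ for some $w$, and \emph{universality} whether this holds for all
$w$. \emph{Inclusion} is the question whether $L_E(w)\leq L_F(w)$ for all $w$, and
\emph{equivalence} whether $L_E=L_F$. The \emph{distance} of $E$ and $F$ is
$\sup_w\abs{L_E(w)-L_F(w)}$.

\smallskip\noindent{\bf Normal form.}
Let $A_1,\dots,A_n$ be the automata at the leaves of $E$. The value of a
$\LimSupAvg$-automaton is minus the value of the $\LimInfAvg$-automaton with
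negated weights. So we may take all $A_i$ to be $\LimInfAvg$-automata and write
\[
L_E(w)=g\bigl(L_{A_1}(w),\dots,L_{A_n}(w)\bigr),
\]
where $g$ is a term over $\max$, $\min$, and $+$ whose $i$th leaf is $x_i$ or
$-x_i$. Multiplying all weights by the product of their denominators multiplies
$L_E$ by that positive number, which has polynomially many bits. So we may also
assume that the weights are integers, of absolute value at most $W$.

\smallskip\noindent{\bf Standard facts.}
We write $\conv(S)$ for the convex hull of $S$, and we use the following.
\begin{itemize}
\item \emph{Carath\'eodory's theorem}~\cite[Chapter~7]{Schrijver}. If
$S\subseteq\real^n$, then each point of $\conv(S)$ is a convex combination of
$n+1$ points of $S$, not necessarily distinct.
\item \emph{Linear programming}~\cite[Chapter~13]{Schrijver}. Given a rational
linear program with a bounded set of solutions, one can decide in polynomial time
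whether it is feasible and, if so, compute its optimum, which is rational.
\item \emph{Savitch's theorem}~\cite{Savitch}. NPSPACE${}={}$PSPACE.
\end{itemize}

\section{The Vector Set of an Expression}\label{sec:vector}

Following~\cite{CDEHR}, we call
$V_E=\{(L_{A_1}(w),\dots,L_{A_n}(w))\mid w\in\Sigma^\omega\}$ the \emph{vector
set} of $E$. The set of all values of $L_E$, its \emph{value set}, is $g(V_E)$.

Let $A_E$ be the product automaton that runs $A_1,\dots,A_n$ on the same word.
Its states are tuples of states, and each of its transitions carries a vector of
$n$ weights. Let $m$ be its number of states. A finite path $\rho$ in $A_E$ has
$\abs{\rho}$ transitions, total weight $\weight(\rho)\in\real^n$, and, if it is
nonempty, average $\Avg(\rho)=\weight(\rho)/\abs{\rho}$. The \emph{value} of an
infinite path is the coordinatewise liminf of the averages of its prefixes.
Adding or removing a finite prefix does not affect it. The set $V_E$ consists of
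the values of the infinite paths from the initial state.

A \emph{cycle} is a nonempty closed path, which may repeat states. It is
\emph{short} if its length is at most $m$. For a reachable state $q$, let $S_q$
be the finite set of averages of the short cycles in the strongly connected
component (scc) of $q$. For unreachable $q$, let $S_q=\varnothing$. Vectors are
compared coordinatewise.

\begin{example}
As in~\cite[Example~1]{CDEHR}, let $A_E$ have one state $q$, with weight $(1,0)$
on the letter $\mathtt{a}$ and $(0,1)$ on the letter $\mathtt{b}$. The vector
$x=(\frac13,\frac13)$ is not in $\conv(S_q)$. However, the points
$y^1=(\frac13,\frac23)$ and $y^2=(\frac23,\frac13)$ of $\conv(S_q)$ are both above
$x$, and $y^i$ agrees with $x$ in coordinate $i$. Consider a word whose $k$th
block is
\[
\mathtt{a}^{\lceil k/3\rceil}\,\mathtt{b}^{\lceil 2k/3\rceil}
\qquad\text{or}\qquad
\mathtt{a}^{\lceil 2k/3\rceil}\,\mathtt{b}^{\lceil k/3\rceil}.
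\]
Each letter has lower frequency at least $\frac13$, however the blocks are
chosen. If both kinds of block are used for long enough stretches, the value is
exactly $x$.
\end{example}

The same construction works in every automaton, once the cycles are attached to
a fixed tour of their scc.

\begin{lemma}\label{lem:vector}
A vector $x\in\real^n$ is in $V_E$ if and only if there are a state $q$ and points
$y^1,\dots,y^n\in\conv(S_q)$ such that $y^i\geq x$ and $y^i_i=x_i$ for all
$1\leq i\leq n$.
\end{lemma}

\section{Computation of the Value Set}\label{sec:compute}

The automaton $A_E$ can be exponentially large, and we never construct it. A
state of $A_E$ and the numbers $m$ and $W$ take polynomially many bits. The same
is true of a \emph{candidate}, by which we mean a pair $(v,\ell)$ with
$v\in\{-mW,\dots,mW\}^n$ and $\ell\in\{1,\dots,m\}$. A candidate is \emph{realized
at} $q$ if $q$ is reachable and its scc contains a cycle of weight $v$ and length
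$\ell$. Thus $S_q$ consists of the quotients $v/\ell$ of the candidates realized
at $q$.

\begin{lemma}\label{lem:cycle}
Given $E$, a state $q$, and a candidate, one can decide in polynomial space
whether the candidate is realized at $q$.
\end{lemma}

\smallskip\noindent{\bf Linear pieces.}
A \emph{selection} $\sigma$ picks one argument at each $\max$ or $\min$ node of
$g$. For a subterm $h$ of $g$, let $h^\sigma$ be the linear form obtained by
keeping only the selected argument at each such node. Let
$R_\sigma\subseteq\real^n$ be defined by one inequality per such node: if $h$ is
the selected argument and $h'$ the other one, we require
$h^\sigma(x)\geq h'^\sigma(x)$ at a $\max$ node and
$h^\sigma(x)\leq h'^\sigma(x)$ at a $\min$ node.

\begin{lemma}\label{lem:pieces}
The sets $R_\sigma$ cover $\real^n$, and $g=g^\sigma$ on $R_\sigma$.
\end{lemma}

\smallskip\noindent{\bf Algorithm.}
Go through all choices of a state $q$, a selection $\sigma$, and $n(n+1)$ vectors
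$s^{ij}\in S_q$, where $1\leq i\leq n$ and $0\leq j\leq n$. For each choice,
consider the following linear constraints on the variables $x\in\real^n$ and
$\lambda_{ij}\geq0$:
\begin{equation}\label{eq:lp}
x\in R_\sigma,\qquad
\sum_{j}\lambda_{ij}=1,\quad
\sum_{j}\lambda_{ij}\,s^{ij}\geq x,\quad
\sum_{j}\lambda_{ij}\,s^{ij}_i=x_i
\qquad(1\leq i\leq n).
\end{equation}
If they are feasible, compute the minimum $\alpha$ and the maximum $\beta$ of
$g^\sigma(x)$ subject to~\eqref{eq:lp}, and output the interval $[\alpha,\beta]$.

\smallskip\noindent{\bf Analysis.}
The $\lambda_{ij}$ lie in $[0,1]$ and determine $x$. Hence the solutions
of~\eqref{eq:lp} form a compact convex set, and $[\alpha,\beta]$ is exactly the
range of $g^\sigma(x)$ on this set.

If $(x,\lambda)$ is a solution, then Lemma~\ref{lem:vector} with
$y^i=\sum_j\lambda_{ij}s^{ij}$ gives $x\in V_E$, and Lemma~\ref{lem:pieces} gives
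$g^\sigma(x)=g(x)$. Conversely, let $x\in V_E$. Take $q$ and $y^1,\dots,y^n$ from
Lemma~\ref{lem:vector}, write each $y^i$ as a convex combination
$\sum_{j=0}^n\lambda_{ij}s^{ij}$ of points of $S_q$ by Carath\'eodory's theorem,
and take $\sigma$ with $x\in R_\sigma$. Then $(x,\lambda)$ solves~\eqref{eq:lp},
and $g(x)=g^\sigma(x)$. So the union of the intervals is $g(V_E)$.

Each choice takes polynomially many bits. We obtain the vectors $s^{ij}$ by going
through all tuples of $n(n+1)$ candidates and testing each entry with
Lemma~\ref{lem:cycle}. The linear programs have polynomial size and are solved in
polynomial time. Reusing the space from one choice to the next, we get the
following.

\begin{theorem}\label{thm:values}
The value set of a mean-payoff automaton expression is a finite union of compact
intervals whose endpoints are rationals of polynomial size. These intervals can
be enumerated in polynomial space.
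\end{theorem}

\section{Expressions are Decidable in Polynomial Space}

\paragraph{Decision problems and distance.}
By Theorem~\ref{thm:values}, the maximum $M(E)=\max_w L_E(w)$ exists. We compute
it in polynomial space by keeping the largest right endpoint seen during the
enumeration. Some word has value at least $\nu$ if and only if $M(E)\geq\nu$, and
all words do if and only if $M(-E)\leq-\nu$. Inclusion of $E$ in $F$ amounts to
$M(E-F)\leq0$. The distance of $E$ and $F$ is the larger of $M(E-F)$ and
$M(F-E)$, and equivalence means that it is $0$. This proves the main theorem.

\begin{theorem}\label{thm:main}
Emptiness, universality, inclusion, and equivalence of mean-payoff automaton
expressions are in PSPACE. The distance of two expressions is rational and
computable in polynomial space. In particular, all five problems can be solved in
exponential time, and hence in 4EXPTIME.
\end{theorem}

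\section{Conclusion}

The decidability of mean-payoff automaton expressions comes down to one fact
about paths in a weighted graph, Lemma~\ref{lem:vector}. Since that lemma gives
exact values, the proof yields both the whole value set, as in~\cite{CDEHR}, and
the polynomial space bound of~\cite{Velner}. For example, it also decides in
polynomial space whether some word has a given rational value. By Velner's
hardness results, which we have not reproved, the bound for the four decision
problems is optimal.

\appendix

\section{Proofs of Section~\ref{sec:vector}}

\begin{proof}[of Lemma~\ref{lem:vector}]
Subtracting $x$ from the weight of every transition of $A_E$ translates all
averages and values by $-x$. So we assume that $x=0$. The weights may now be real,
which is harmless in this proof. The constants in $O(\cdot)$ are independent of
$t$, $k$, and $K$.

\smallskip\noindent{\em From a path to points.}
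Take an infinite path from the initial state with value $0$. After removing a
finite prefix, it stays in the scc of a reachable state $q$. Let $\pi_t$ be the
prefix of length $t\geq m$ of what remains. Any path of length at least $m$
repeats a state within its first $m$ steps, and so contains a short cycle. Cut
short cycles out of $\pi_t$, one at a time, until fewer than $m$ transitions are
left. Let $z_t$ be the total weight of the removed cycles divided by their total
length. Then $z_t\in\conv(S_q)$ and $\weight(\pi_t)=t\,z_t+O(1)$. Hence every
coordinate of $z_t$ has liminf $0$.

Given $i$, take a subsequence of $(z_t)$ whose $i$th coordinate tends to $0$. As
$\conv(S_q)$ is compact, this subsequence has a limit point $y^i\in\conv(S_q)$.
It satisfies $y^i\geq0$ and $y^i_i=0$.

\smallskip\noindent{\em From points to a path.}
Since $S_q\neq\varnothing$, the state $q$ is reachable and there is a cycle $\tau$
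from $q$ that visits all states of its scc. Write
$y^i=\sum_c\lambda_{ic}\Avg(c)$ as a convex combination over the short cycles $c$
of this scc. For $k\geq1$, form the \emph{block} $\rho_{i,k}$ by inserting into
$\tau$, for each $c$, exactly $\lceil k\lambda_{ic}/\abs{c}\rceil$ copies of $c$
at a visit to the first state of $c$. This block is a cycle from $q$, and
\[
k\leq\abs{\rho_{i,k}}\leq k+O(1),
\qquad
\weight(\rho_{i,k})=k\,y^i+O(1).
\]
Because $y^i\geq0$ and $y^i_i=0$, there is a constant $b>0$ such that every block
$\rho_{i,k}$ has weight at least $-b$ in all coordinates, and at most $b$ in
coordinate $i$.

Put $i_1=i_2=1$, and $i_k=1+(r\bmod n)$ for $2^{2^r}<k\leq2^{2^{r+1}}$ and
$r\geq0$. For each $i$ there are then infinitely many $K$ such that $i_k=i$
whenever $K<k\leq K^2$. We claim that
\[
\pi=\rho_{i_1,1}\,\rho_{i_2,2}\,\rho_{i_3,3}\cdots
\]
has value $0$. Fix a coordinate $i$.
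\begin{enumerate}
\item A prefix of $\pi$ made of $k$ blocks and a possibly empty part of the next
one has length at least $k^2/2$. Each complete block contributes at least $-b$ to
coordinate $i$, and the last part has $O(k)$ transitions. So the average in
coordinate $i$ is at least $-O(1/k)$, and the liminf is at least $0$.
\item For $K$ as above, the prefix made of $K^2$ blocks has length at least
$K^4/2$. Its first $K$ blocks have $O(K^2)$ transitions, and each of the others
contributes at most $b$ to coordinate $i$. So the average in coordinate $i$ is at
most $O(1/K^2)$, and the liminf is at most $0$.
\end{enumerate}
Prefixing $\pi$ with a path from the initial state to $q$ shows that $0\in V_E$.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec:compute}}

\begin{proof}[of Lemma~\ref{lem:cycle}]
Let $(v,\ell)$ be the candidate. Guess a state $p$ and then, one letter at a time,
four paths of length at most $m$: from the initial state to $q$, from $q$ to $p$,
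from $p$ to $p$, and from $p$ to $q$. Accept if the third path has length $\ell$
and weight $v$. Some guess is accepted exactly when the candidate is realized at
$q$. Besides the input, we store only $p$, the current state, a step counter, and
the weight of the third path so far. This takes polynomial space, and Savitch's
theorem makes the test deterministic.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:pieces}]
If $x\in R_\sigma$, then $h(x)=h^\sigma(x)$ for every subterm $h$ of $g$, by
induction on $h$: the inequality at a $\max$ or $\min$ node says that the selected
argument attains the maximum or minimum. Thus $g=g^\sigma$ on $R_\sigma$.

Given any $x\in\real^n$, let $\sigma$ select at each such node an argument that
attains the maximum or minimum at $x$. Again $h(x)=h^\sigma(x)$ for all subterms
$h$ by induction, so $x$ satisfies the inequalities of $R_\sigma$.
\qed
\end{proof}

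\end{document}
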